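\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\les}{\lesssim}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\dd}{\mathbf d}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cN}{\mathcal N}
\newcommand{\cT}{\mathcal T}
\newcommand{\cE}{\mathcal E}
\newcommand{\sF}{\mathsf F}
\newcommand{\sA}{\mathsf A}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Critical scattering for Dirac equations]{Critical scattering and small solitary waves for 2d Hartree type Dirac equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

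\begin{abstract}
We study the 2d Dirac equation with mass $m\ge0$ and nonlinearity $c(|\cdot|^{-\gamma}*\ip{\psi}{\beta\psi})\beta\psi$, $1<\gamma<2$. We prove global existence and scattering for small data down to and including the scaling-critical regularity $s=\frac{\gamma-1}2$. For $m=0$, smallness in $\dot H^{\frac{\gamma-1}2}$ is enough. For $m>0$ we also require smallness with a weight of order $1-\frac\gamma2$, and we construct small solitary waves which show that this order cannot be lowered. In particular, the unweighted scattering result stated by Cho, Lee and Ozawa for $m>0$ and $s>\gamma-1$ is false for every $s$, and our theorem is a sharp replacement for it.
\end{abstract}

\maketitle

\section{Introduction}
This paper deals with the Cauchy problem
\begin{equation}\label{eq}
\left\{\begin{array}{l}
(-i\partial_t+\alpha\cdot D+m\beta)\psi=(V*\ip{\psi}{\beta\psi})\beta\psi,\\
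\psi(0)=\psi_0,
\end{array}\right.
\end{equation}
for a spinor $\psi:\R^{1+2}\to\mathbb C^2$. Here $m\ge0$, $D=-i\nabla$, $\ip{\cdot}{\cdot}$ is the Hermitian product of $\mathbb C^2$,
\[
\alpha^1=\begin{pmatrix}0&1\\1&0\end{pmatrix},\qquad
\alpha^2=\begin{pmatrix}0&-i\\i&0\end{pmatrix},\qquad
\beta=\begin{pmatrix}1&0\\0&-1\end{pmatrix},
\]
and $V(x)=c|x|^{-\gamma}$ with $c\in\R\setminus\{0\}$ and $1<\gamma<2$.

Two exponents govern the problem:
\[
\sigma:=\frac{\gamma-1}2,\qquad \delta:=1-\frac\gamma2,\qquad \sigma+\delta=\frac12 .
\]
The dilation $\psi\mapsto\lam^{1-\sigma}\psi(\lam t,\lam x)$ turns a solution with mass $m$ into one with mass $\lam m$ and preserves the $\dot H^\sigma$ norm, so $\sigma$ is the critical regularity. At frequencies far below $m$ the equation resembles the Schr\"odinger--Hartree equation, whose dilation $u\mapsto\kappa^{1+\delta}u(\kappa^2t,\kappa x)$ preserves $\||x|^\delta u(0)\|_{L^2}$.

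Put $h(\xi)=(m^2+|\xi|^2)^{1/2}$ and
\[
\Pi_\pm(\xi)=\frac12\Big(I\pm\frac{\alpha\cdot\xi+m\beta}{h(\xi)}\Big),\qquad
S(t)=e^{-ith(D)}\Pi_+(D)+e^{ith(D)}\Pi_-(D).
\]
By a solution of \eqref{eq} we mean a solution of $\psi=S(t)\psi_0+i\cN(\psi,\psi,\psi)$, where
\begin{equation}\label{duhamel}
\cN(\psi_1,\psi_2,\psi_3)(t)=\int_0^tS(t-t')\big[(V*\ip{\psi_1}{\beta\psi_2})\beta\psi_3\big](t')\,dt'.
\end{equation}
A global solution \emph{scatters} in $H^s$ if $S(-t)\psi(t)$ has limits in $H^s$ as $t\to\pm\infty$.

For the 2d Yukawa potential and $m>0$, small data scattering was proved by Tesfahun \cite{Te} in $H^s$, $s>0$, and by Cho and Lee \cite{CL} in $L^2$. Critical results in 3d, under additional angular regularity, are in \cite{CHL}; see also \cite{Ho}. The cubic Dirac equation, which is formally the case $\gamma=2$, was solved at the critical regularity in \cite{BH,BC}, and uniformly in $m$ by Candy and Herr \cite{CH2}. For \eqref{eq} itself with $m>0$, Cho, Lee and Ozawa \cite[Theorem 1.1]{CLO} stated global existence and scattering for all small data in $H^s$, $s>2\sigma$, and asked about the range $\sigma\le s\le2\sigma$. Lee \cite{Lee} obtained local well-posedness for $s>\sigma$, together with a result on the failure of $C^3$ dependence below $\sigma$. Related equations with density $|\psi|^2$ have been studied in weighted spaces of higher regularity: see \cite{HNO} for the semi-relativistic equation with $1<\gamma<2$ in dimensions $n\ge3$, and \cite{LY} for the 2d Dirac equation with $\gamma=1$.

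Our main result covers the whole range $s\ge\sigma$ and all masses.

\begin{thm}\label{main}
Let $1<\gamma<2$ and $s\ge\sigma$. There is $\varepsilon_0=\varepsilon_0(\gamma,c,s)>0$ with the following property. If $m\ge0$, $\psi_0\in H^s(\R^2)$ and
\begin{equation}\label{small}
\|\psi_0\|_{\dot H^\sigma}+m^{\frac12}\sup_{R>0}R^\delta\|\psi_0\|_{L^2(|x|>R)}\le\varepsilon_0,
\end{equation}
then \eqref{eq} has a global solution $\psi\in C(\R;H^s)$, and $\psi$ scatters in $H^s$. For $m=0$ the same holds with $\dot H^\sigma$ in place of $H^s$.
\end{thm}

The solution is unique in a small ball of the space $X$ of Section \ref{spaces}, and the data-to-solution map is Lipschitz from the norm in \eqref{small} to $X$. For $s\ge1$ uniqueness holds in all of $C(\R;H^s)$, by \eqref{tri} and Gronwall's inequality.

The proof treats high and low frequencies of $V$ differently. For the high frequencies we follow the approach of Candy and Herr \cite{CH1,CH2} and transfer a bilinear restriction estimate \cite{Ca} to atomic spaces; one sign configuration needs a modulation argument as in \cite{Te,CLO}. The low frequencies are the main difficulty when $m>0$, because $\ip{\psi}{\beta\psi}$ has no cancellation for two waves with the same sign and momentum. We regard the mass shell as the hyperbolic plane and propagate a Morrey type bound for the charge in small hyperbolic balls. The four interacting waves are then regrouped into transversal pairs, with each wave measured in its own rest frame. Critical weights and Euclidean Morrey norms in frequency were used earlier for mass-subcritical Schr\"odinger equations \cite{NO,Ma}.

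The same estimates give the following for data without decay.

\begin{thm}\label{unweighted}
Let $m=1$, $1<\gamma<2$ and $s\ge\sigma$. There is $\varepsilon_0=\varepsilon_0(\gamma,c,s)>0$ such that the following hold for $\psi_0\in H^s$ with $\|\psi_0\|_{H^\sigma}\le\varepsilon_0$.
\begin{enumerate}
\item[(i)] If $V$ is replaced by any potential with $|\widehat V(\xi)|\le|c|(1+|\xi|)^{\gamma-2}$, then \eqref{eq} has a global solution in $C(\R;H^s)$ which scatters in $H^s$.
\item[(ii)] If $V=c|x|^{-\gamma}$, then \eqref{eq} has an $H^s$ solution for $|t|\le(\varepsilon_0/\|\psi_0\|_{H^\sigma})^{2/\delta}$.
\end{enumerate}
\end{thm}

Part (i) improves the case $\gamma_0=2$ of \cite[Remark 1.2]{CLO} from $s>2\sigma$ to $s\ge\sigma$. For $V=c|x|^{-\gamma}$, the second term in \eqref{small} cannot be dropped.

\begin{thm}\label{soliton}
Let $m>0$, $1<\gamma<2$ and $c\ne0$. For every sufficiently small $\kappa>0$, \eqref{eq} has a nonzero solution $e^{-i\omega_\kappa t}\varphi_\kappa(x)$, $\omega_\kappa\in(-m,m)$, such that
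\[
\|\varphi_\kappa\|_{H^k}\le C_k\kappa^\delta\quad(k\ge0),\qquad
\||x|^b\varphi_\kappa\|_{L^2}\le C\kappa^{\delta-b}\quad(0\le b\le1),
\]
with constants independent of $\kappa$. These solutions do not scatter in $L^2$, in either time direction.
\end{thm}

Let $H^{s,b}$ have the norm $\|f\|_{H^s}+\||x|^bf\|_{L^2}$, $b\ge0$. For $m>0$ and $s\ge\sigma$, Theorems \ref{main} and \ref{soliton} show that \emph{smallness in $H^{s,b}$ guarantees scattering in $H^s$ if and only if $b\ge1-\frac\gamma2$}.

\begin{rem}\label{error}
Theorem \ref{soliton} contradicts the scattering assertion of \cite[Theorem 1.1]{CLO}, for both signs of $c$. The proof there relies on Proposition 3.7 (numbering of the arXiv version), which bounds the part of $\ip{\psi_1}{\beta\psi_2}$ at frequency $\mu\ll1$ by $O(\mu)$ in $L^2_{t,x}$, for normalized waves of equal sign. However, for a normalized wave packet with frequencies $|\xi|\les\mu$, this density has size $\mu^2$ on $|x|\les\mu^{-1}$, $|t|\les\mu^{-2}$, and the norm in question is of order one. We use no estimate from \cite{CLO}. We do not settle whether \emph{all} small $H^s$ data give global solutions when $m>0$; for such data we only have Theorem \ref{unweighted}(ii).
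\end{rem}

\section{Notation and function spaces}\label{spaces}

\subsection{Notation}
Condition \eqref{small} is dilation invariant, so from now on $m\in\{0,1\}$.

\smallskip
\noindent(1) A norm without subscript is that of $L^2(\R^{1+2})$. Implicit constants may depend on $\gamma,c,s$. The letters $\lam,\mu,\nu,\rho,N$ stand for dyadic numbers.

\smallskip
\noindent(2) (Parameters) We fix $q=8/\sigma^2$ and $\ep=\frac1{100}\min(\sigma^2,\delta)$. The exponent $a>2$ is taken so close to $2$ that the estimates of Section \ref{bilinear} hold and
\begin{equation}\label{a}
1-2/a<\min(\ep/2,\,2/q).
\end{equation}

\noindent(3) (Localization) For a Borel set $E\subset\R^2$ let $P_E=1_E(D)\Pi_+(D)+1_E(-D)\Pi_-(D)$. Thus $S(t)\Pi_\pm P_Ef$ is a superposition of the waves $e^{\pm i(x\cdot\xi-th(\xi))}$, $\xi\in E$, with amplitudes in the range of $\Pi_\pm(\pm\xi)$. We say that $\psi$ has \emph{momenta in $E$} if $\psi=P_E\psi$, and \emph{sign $\pm$} if $\psi=\Pi_\pm(D)\psi$. Set
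\[
\mathbb D=\{\lam\in2^{\mathbb Z}:\lam\ge m\},\quad A_\lam=\{\lam\le h<2\lam\},\quad P_\lam=P_{A_\lam},\quad R_\mu=1_{\{|D|\le2\mu\}}.
\]

\noindent(4) (Mass shell) Lorentz transformations act on $\xi$ through $(h(\xi),\xi)$. They preserve $d\xi/h(\xi)$ and the quantity $\dd\ge0$ given by
\[
\dd(\xi,\eta)^2=|\xi-\eta|^2-(h(\xi)-h(\eta))^2=2\big(h(\xi)h(\eta)-\xi\cdot\eta-m^2\big).
\]
For $m=1$ the hyperbolic metric $\dist$ on $\R^2$ is defined by $\cosh\dist=1+\dd^2/2$. Its closed balls are written $B(\zeta,r)$. Since $h(\xi)=\cosh\dist(\xi,0)$, we have
\begin{equation}\label{geom}
\dist(\xi,\eta)\le\dd(\xi,\eta)\le|\xi-\eta|,\qquad
\frac{h(\xi)}{h(\eta)}\le e^{\dist(\xi,\eta)}\sim(1+\dd(\xi,\eta))^2\les h(\xi)h(\eta).
\end{equation}

\noindent(5) (Cells, $m=1$) For $\rho\le1$ take a maximal $\rho$-separated set of centers for $\dist$. Let $\cQ_\rho$ be a partition of $\R^2$ into Borel cells, one for each center, with $\zeta_Q\in Q\subset B(\zeta_Q,\rho)$. Write $nQ=B(\zeta_Q,n\rho)$. By comparison of hyperbolic areas, the balls $nQ$ overlap boundedly for fixed $n$, and a ball of radius $O(\nu)$, $\rho\le\nu\le1$, meets $O((\nu/\rho)^2)$ cells. By \eqref{geom}, $A_\lam$ meets $O((\lam/\rho)^2)$ cells. The boost taking $\zeta_Q$ to $0$ does not change the coordinate orthogonal to $\zeta_Q$, and hence
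\begin{equation}\label{strip}
Q\cup(-Q)\ \text{lies in a Euclidean strip of width }O(\rho).
\end{equation}

\subsection{Adapted function spaces}
For $b\ge2$, a $U^b$ atom is a function $\sum_j1_{I_j}(t)S(t)f_j$, where $\{I_j\}$ is a finite partition of $\R$ into right-open intervals and $\sum\|f_j\|_{L^2}^b\le1$. The corresponding atomic space is $U^b$; it increases with $b$. The space $V^2$ consists of the right-continuous $\psi:\R\to L^2$ with finite norm
\[
\|\psi\|_{V^2}=\sup_t\|\psi(t)\|_{L^2}+\sup_{t_0<\dots<t_n}\Big(\sum_j\|S(-t_j)\psi(t_j)-S(-t_{j-1})\psi(t_{j-1})\|_{L^2}^2\Big)^{\frac12}.
\]
One has $U^2\hookrightarrow V^2\hookrightarrow U^a$, and $S(-t)\psi(t)$ has limits at $\pm\infty$ for $\psi\in V^2$; see \cite[Section 2]{HHK}.

Fix a Schwartz function $\chi$ on $\R$ with integral one and Fourier support in $[-1,1]$. Let $\Lambda_{<M}\psi(t)=\int M\chi(M\tau)S(\tau)\psi(t-\tau)\,d\tau$ and $\Lambda_{\ge M}=I-\Lambda_{<M}$. These operators are uniformly bounded on $V^2$ and commute with $P_E$ and $\Pi_\pm(D)$.

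\begin{lem}\label{basic}
\begin{enumerate}
\item[(i)] If the sets $E_i\subset E$ overlap boundedly, then $\sum_i\|P_{E_i}\psi\|_{U^a}^a\les\|P_E\psi\|_{U^a}^a$. If there are $n$ of them, then also $\sum_i\|P_{E_i}\psi\|_{U^a}^2\les n^{\ep/2}\|P_E\psi\|_{U^a}^2$.
\item[(ii)] For $F\in L^1_{\rm loc}L^2$ one has $\|\int_0^tS(t-t')F\,dt'\|_{V^2}\les\sup|\iint\ip F\phi\,dx\,dt|$, where $\phi$ runs over the $U^2$ atoms with compact support in time.
\item[(iii)] $\|\Lambda_{\ge M}\psi\|\les M^{-1/2}\|\psi\|_{V^2}$.
\end{enumerate}
\end{lem}

\begin{proof}
For atoms, the first bound in (i) follows from $\sum_i\|P_{E_i}f\|_{L^2}^a\les\|f\|_{L^2}^a$. Minkowski's inequality gives the general case, and H\"older's inequality with \eqref{a} gives the second bound. Part (ii) is the self-duality of $\ell^2(L^2)$, applied to each partition. Part (iii) follows from $\|\psi-S(\tau)\psi(\cdot-\tau)\|\le|\tau|^{1/2}\|\psi\|_{V^2}$.
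\end{proof}

Let $\cT:L^2\times L^2\to L^1_{\rm loc}$ be continuous and real-bilinear, possibly vector valued. Denote by $\sF_p$ and $\sA_b$ the best constants in
\[
\|\cT(S(t)f,S(t)g)\|_{L^p_{t,x}}\le\sF_p\|f\|_{L^2}\|g\|_{L^2},\qquad
\|\cT(\psi,\phi)\|\le\sA_b\|\psi\|_{U^b}\|\phi\|_{U^b}.
\]
The next lemma is a form of the transference through vector-valued waves used in \cite{CH1,Ca}.

\begin{lem}\label{transfer}
For $1\le p\le2$ one has $\sA_{4/p}\le\sF_p^{p/2}\sF_\infty^{1-p/2}$; in particular $\sA_2\le\sF_2$. Moreover, $\log\sA_b$ is a convex function of $1/b$.
\end{lem}

\begin{proof}
Let $\psi,\phi$ be $U^{4/p}$ atoms with nonzero data $f_j,g_k$. Put $\tilde f_j=\|f_j\|_{L^2}^{2/p-1}f_j$, so that $\sum\|\tilde f_j\|_{L^2}^2\le1$, and define $\tilde g_k$ likewise. Let $f=\sum r_j\tilde f_j$ and $g=\sum r_k'\tilde g_k$ with independent random signs. Then $\cT(S\tilde f_j,S\tilde g_k)=\mathbb E[r_jr_k'\cT(Sf,Sg)]$, so that pointwise
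\[
|\cT(\psi,\phi)|^2\le\sF_\infty^{2-p}\max_{j,k}|\cT(S\tilde f_j,S\tilde g_k)|^p\le\sF_\infty^{2-p}\,\mathbb E|\cT(Sf,Sg)|^p.
\]
Integration proves the first claim, because $\mathbb E\|f\|_{L^2}^p\|g\|_{L^2}^p\le1$.

Next, $\sA_b^2$ is the supremum of $\sum_{j,k}(x_jy_k)^{2/b}\|\cT(Sf_j,Sg_k)\|_{L^2((I_j\cap I_k')\times\R^2)}^2$ over partitions, unit vectors $f_j,g_k$ and probability vectors $(x_j),(y_k)$. Each such sum is log-convex in $1/b$.
\end{proof}

Our solution norms are
\[
\|\psi\|_{Y^r}=\Big(\sum_{\lam\in\mathbb D}\lam^{2r}\|P_\lam\psi\|_{V^2}^2\Big)^{\frac12},\qquad
\|\psi\|_Z=\sup_{\rho\le1}\rho^{-\delta}\Big(\sum_{Q\in\cQ_\rho}\|P_Q\psi\|_{V^2}^q\Big)^{\frac1q}.
\]
For $m=0$ let $X=C(\R;\dot H^\sigma)\cap Y^\sigma$. For $m=1$ let $X=C(\R;H^\sigma)\cap Y^\sigma\cap Z$, with the sum of the two norms. In both cases $X$ is a Banach space.

\section{Null structure and bilinear estimates}\label{bilinear}

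For a unit vector $\omega$ and $\vt>0$ consider the spinor boost
\[
T=T_{\omega,\vt}=\vt^{\frac12}\frac{I+\alpha\cdot\omega}2+\vt^{-\frac12}\frac{I-\alpha\cdot\omega}2 .
\]
It is Hermitian, and $T\beta T=\beta$ because $\beta$ anticommutes with $\alpha\cdot\omega$. Hence
\begin{equation}\label{null}
|\ip\psi{\beta\phi}|\le|T\psi|\,|T\phi|.
\end{equation}
The projections $\Pi_\pm(\pm\xi)=\frac12(I+(\alpha\cdot\xi\pm m\beta)/h(\xi))$ have rank one, so taking traces gives
\begin{equation}\label{trace}
|T\Pi_\pm(\pm\xi)|^2=\vt\frac{h(\xi)+\omega\cdot\xi}{2h(\xi)}+\frac1\vt\frac{h(\xi)-\omega\cdot\xi}{2h(\xi)},\qquad
|\Pi_+(\xi)\beta\Pi_-(-\eta)|^2=\frac{\dd(\xi,\eta)^2}{4h(\xi)h(\eta)}.
\end{equation}

We begin with the classical center-of-mass computation.

\begin{lem}\label{free}
Let $G(\xi,\eta)$ be supported in $E\times\R^2$ or in $\R^2\times E$, where $\dd\le r$ on $E\times E$ and $0<r\le\infty$. Then
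\[
\Big\|\iint e^{i(x\cdot(\xi+\eta)-t(h(\xi)+h(\eta)))}\frac{G(\xi,\eta)\,d\xi\,d\eta}{\sqrt{h(\xi)h(\eta)}}\Big\|^2
\les\iint\frac{\min(1,r/\dd(\xi,\eta))}{m+\dd(\xi,\eta)}|G|^2\,d\xi\,d\eta.
\]
\end{lem}

\begin{proof}
By Plancherel's theorem and the Cauchy--Schwarz inequality it is enough to estimate
\[
I(\tau,z)=\int_E\delta_0\big(\tau-h(\xi)-h(z-\xi)\big)\frac{d\xi}{h(\xi)h(z-\xi)},
\]
where $\delta_0$ is the Dirac mass. On the curve of integration $\dd=\dd(\xi,z-\xi)$ is constant, since $\tau^2-|z|^2=4m^2+\dd^2$. A Lorentz transformation reduces us to $z=0$ and does not change the $\dd$-diameter of $E$. Polar coordinates then give $I=\tau^{-1}|\{\omega\in\mathbb S^1:\frac12\dd\,\omega\in E\}|$. On a circle about the origin $\dd(\cdot,\cdot)$ is the Euclidean distance, so this set has measure $O(\min(1,r/\dd))$.
\end{proof}

For $m=1$ and sets $E,F$, let $r$ be the smaller of their $\dd$-diameters, let $\ell=\inf_{E\times F}\dd$, and put
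\[
k(E,F)=\frac{\min(1,r/\ell)}{1+\ell}\le1 .
\]
Suppose that $T,T'$ are constant matrices with $|T\Pi_\pm(\pm\xi)|\le Kh(\xi)^{-1/2}$ on $E$ and $|T'\Pi_\pm(\pm\xi)|\le K'h(\xi)^{-1/2}$ on $F$. We apply Lemma \ref{free} to each pair of components, after conjugating the waves of negative sign, and obtain
\begin{equation}\label{L2L4}
\begin{aligned}
\big\||TS(t)P_Ef|\,|T'S(t)P_Fg|\big\|&\les KK'k(E,F)^{\frac12}\|P_Ef\|_{L^2}\|P_Fg\|_{L^2},\\
\|TS(t)P_Ef\|_{L^4_{t,x}}&\les K\|P_Ef\|_{L^2}.
\end{aligned}
\end{equation}

\subsection{High-frequency estimates}
We need one external estimate. It is the case of equal masses in \cite[Theorem 1.10]{Ca}, after the supports are cut into boundedly many pieces.

\begin{lem}[Candy \cite{Ca}]\label{candy}
Let $\frac53<p\le2$, $2m\le\lam_1\le\lam_2$ and $m/\lam_1\le\vt\les1$. Let $\widehat f,\widehat g$ be supported in $A_{\lam_1},A_{\lam_2}$ respectively, and in two sectors of aperture $\vt$ at angular distance $\sim\vt$. Then
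\[
\|e^{-ith(D)}f\,e^{-ith(D)}g\|_{L^p_{t,x}}\les\vt^{-1}(\vt\lam_1)^{2-\frac3p}\Big(\frac{\lam_2}{\lam_1}\Big)^{\frac1p-\frac12}\|f\|_{L^2}\|g\|_{L^2}.
\]
\end{lem}

\begin{prop}\label{high}
Let $\lam_1\le\lam_2$ in $\mathbb D$ and $\mu>0$. Let $\psi,\phi$ have fixed signs, momenta in $A_{\lam_1},A_{\lam_2}$, and $U^a$ norms at most one.
\begin{enumerate}
\item[(i)] $\|\ip\psi{\beta\phi}\|\les\lam_1^{1/2-\ep}\lam_2^\ep$.
\item[(ii)] If $\lam_1\sim\lam_2$ and the signs agree, then $\|R_\mu\ip\psi{\beta\phi}\|\les(m+\mu)^{1/2}$.
\item[(iii)] If $\lam_1\sim\lam_2$ and the signs differ, then $\|R_\mu\ip\psi{\beta\phi}\|\les r^{1/2-\ep}\lam_2^\ep$ with $r=\mu$. If $m=1$ and one of the functions has momenta in a cell of $\cQ_\rho$, one may take $r=\min(\mu,\rho)$.
\end{enumerate}
\end{prop}

\begin{proof}
Put $L=\lam_2/\lam_1$. Make a Whitney decomposition of the pairs of momentum directions into products $I\times I'$ of dyadic arcs of length $\vt=2\pi2^{-n}$, $n\ge2$, at distance $\sim\vt$. For $m=1$ we stop at $\vt_0=2\pi/\max(2,\lam_1)$, which leaves the pairs of equal or adjacent arcs of length $\vt_0$. Accordingly $\ip\psi{\beta\phi}=\sum_\vt\cT_\vt(\psi,\phi)+\mathcal R(\psi,\phi)$, with $\mathcal R=0$ if $m=0$. Each arc has boundedly many partners. For each pair we use \eqref{null} with $T=T_{\omega,\vt}$, where $\omega$ is the midpoint of $I$. Since $\vt\ge m/\lam_1$, \eqref{trace} gives $|T\Pi_\pm(\pm\xi)|\les\vt^{1/2}$ on both sectors.

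For $\cT_\vt$ we use Lemma \ref{candy} and Bernstein's inequality, and sum over the arcs by Cauchy--Schwarz:
\[
\sF_p\les(\vt\lam_1)^{2-\frac3p}L^{\frac1p-\frac12},\qquad\sF_\infty\les(\vt\lam_1)^2L.
\]
Lemma \ref{transfer} with $p=2-\ep$ yields $\sA_{4/p}\les(\vt\lam_1)^{1/2}L^{3\ep/4}$. For $m=0$ the same $L^\infty$ bound, applied to adjacent arcs, shows that the decomposition converges.

Consider $\mathcal R$. By \eqref{geom} and the formula for $\dd$, the sector in $A_{\lam_1}$ has $\dd$-diameter $O(1)$, and $(1+\dd)^2\gtrsim L$ on $A_{\lam_1}\times A_{\lam_2}$. So \eqref{L2L4} applies with $K\les1$, $K'\les L^{1/2}$ and $k\les L^{-1}$, and it gives $\sF_2\les1$. Also, $|\mathcal R(\psi,\phi)|$ is bounded by the product of the two square functions formed from the boosted sector pieces of $\psi$ and $\phi$. By \eqref{L2L4} and Minkowski's inequality their $L^4_{t,x}$ norms are $O(1)$ and $O(L^{1/2})$ for normalized free waves, hence also for $U^4$ atoms. Thus $\sA_4\les L^{1/2}$, and $\sA_a\les L^\ep$ by convexity if $a$ is close to $2$.

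Summation over $\vt$ proves (i). If the signs agree, $\cT_\vt(\psi,\phi)$ has spatial frequency $\gtrsim\vt\lam_1$. So only $\vt\lam_1\les\mu$ contributes to (ii), which follows.

For (iii), let $\cT$ be the form in question, with all localizations included. By \eqref{trace}, its action on free waves is as in Lemma \ref{free}, up to conjugation, with $|G|\les\dd(\xi,\eta)|\widehat f(\pm\xi)||\widehat g(\mp\eta)|$ and $|\xi+\eta|\le2\mu$. Note that $\dd^2\min(1,r/\dd)/(m+\dd)\le r$. Decomposing into squares of side $\mu$ gives $\sF_2\les\mu^{1/2}$, and localization to a cell gives $\sF_2\les\rho^{1/2}$. By (i), $\sA_{a_0}\les\lam_2^{1/2}$ for some $a_0>2$. Convexity gives (iii) for $a$ closer to $2$.
\end{proof}

\begin{lem}\label{mod}
Let $\psi,\phi$ have momenta in $A_{\lam_1},A_{\lam_2}$. Then
\[
\|R_\mu\ip{\Lambda_{\ge M}\psi}{\beta\phi}\|\les\min(\mu,\lam_1,\lam_2)M^{-\frac12}\|\psi\|_{V^2}\|\phi\|_{V^2}.
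\]
If $m=1$ and one of $\psi,\phi$ has momenta in a cell of $\cQ_\rho$, the minimum may be replaced by $(\mu\rho)^{1/2}$.
\end{lem}

\begin{proof}
At fixed time, decompose the frequencies into squares of side $\mu$ and apply Bernstein's inequality to the factor with the smaller Fourier support. In the second case that support has area $O(\mu\rho)$ in each square, by \eqref{strip}. Sum over the squares by Cauchy--Schwarz and use Lemma \ref{basic}(iii).
\end{proof}

\subsection{Low-frequency estimates}
Let $m=1$. For $\zeta\ne0$ put $T_\zeta=T_{\zeta/|\zeta|,\,h(\zeta)-|\zeta|}$, and let $T_0=I$. By \eqref{trace},
\[
|T_\zeta\Pi_\pm(\pm\xi)|^2=\frac{h(\zeta)h(\xi)-\zeta\cdot\xi}{h(\xi)}\le\frac{(1+\dd(\xi,\zeta))^2}{h(\xi)}.
\]

\begin{lem}\label{rest}
With $K=\sup_E(1+\dd(\cdot,\zeta))$ and $K'=\sup_F(1+\dd(\cdot,\zeta'))$,
\[
\big\||T_\zeta P_E\psi|\,|T_{\zeta'}P_F\phi|\big\|\les KK'k(E,F)^{\frac12-\ep}\|P_E\psi\|_{U^a}\|P_F\phi\|_{U^a}.
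\]
\end{lem}

\begin{proof}
For the tensor product of the two factors, \eqref{L2L4} gives $\sA_2\les KK'k^{1/2}$ and $\sA_4\les KK'$. Apply Lemma \ref{transfer}.
\end{proof}

\begin{cor}\label{quad}
Let $\psi_j$ have momenta in $E_j$, where $E_1,E_2\subset B(\zeta,20)$ and $E_3,E_4\subset B(\zeta',20)$. For $W\in L^1(\R^2)$ and every splitting $\{1,2,3,4\}=\{i,j\}\cup\{i',j'\}$,
\[
\Big|\iint(W*\ip{\psi_1}{\beta\psi_2})\ip{\beta\psi_3}{\psi_4}\,dx\,dt\Big|
\les\|W\|_{L^1}\big(k(E_i,E_j)\,k(E_{i'},E_{j'})\big)^{\frac12-\ep}\prod_{l=1}^4\|\psi_l\|_{U^a}.
\]
\end{cor}

\begin{proof}
By \eqref{null} the left side is at most
\[
\|W\|_{L^1}\sup_y\iint|T_\zeta\psi_1(t,x-y)|\,|T_\zeta\psi_2(t,x-y)|\,|T_{\zeta'}\psi_3(t,x)|\,|T_{\zeta'}\psi_4(t,x)|\,dx\,dt.
\]
Use Cauchy--Schwarz according to the splitting, Lemma \ref{rest}, and the translation invariance of $U^a$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proofmain}

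Let $\psi_1,\psi_2,\psi_3\in X$. The embedding $\dot H^\sigma\subset L^{4/(3-\gamma)}$ and the Hardy--Littlewood--Sobolev inequality give $V*\ip{\psi_1}{\beta\psi_2}\in C(\R;L^2)$. So the bracket in \eqref{duhamel} lies in $C(\R;L^{4/(5-\gamma)})$, and each $P_\lam\cN$ is well defined and continuous in $L^2$. The following is proved in Section \ref{proofprop}.

\begin{prop}\label{trilinear}
Let $\|\psi_j\|_X\le1$, $b_\lam=\sum_{j=1}^3\|P_\lam\psi_j\|_{V^2}$ and $\cN=\cN(\psi_1,\psi_2,\psi_3)$. Then
\begin{equation}\label{envelope}
\|P_\lam\cN\|_{V^2}\les\sum_{N\gtrsim\lam}(\lam/N)^{\sigma/2}b_N\qquad(\lam\in\mathbb D).
\end{equation}
If $m=1$, then also $\|\cN\|_Z\les1$.
\end{prop}

By Young's inequality on $\mathbb D$ and homogeneity we deduce
\begin{equation}\label{contraction}
\|\cN(\psi_1,\psi_2,\psi_3)\|_X\les\prod_{j=1}^3\|\psi_j\|_X,\qquad
\|\cN(\psi,\psi,\psi)\|_{Y^r}\les\|\psi\|_X^2\|\psi\|_{Y^r}\quad(r=0,s).
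\end{equation}

We claim that \eqref{small} implies $\|S(t)\psi_0\|_X\les\varepsilon_0$. This is clear for $m=0$. Let $m=1$ and write $\psi_0=\sum_{R\ge1}f_R$ over dyadic $R$, where $f_1$ is the restriction of $\psi_0$ to $|x|\le1$ and $f_R$ is its restriction to $R/2<|x|\le R$ for $R\ge2$. Then $\|f_R\|_{L^2}\les\varepsilon_0R^{-\delta}$; for $R=1$ this is the Sobolev embedding. In particular $\|\psi_0\|_{H^\sigma}\les\varepsilon_0$. By \eqref{strip} and Cauchy--Schwarz in the variable across the strip, $\|P_Qf_R\|_{L^2}\les\min(1,\rho R)^{1/2}\|f_R\|_{L^2}$ for $Q\in\cQ_\rho$. Combining this with $\ell^2$ orthogonality and $\delta<\frac12-\frac1q$, we get
\[
\Big(\sum_{Q\in\cQ_\rho}\|P_Q\psi_0\|_{L^2}^q\Big)^{\frac1q}\les\varepsilon_0\sum_RR^{-\delta}\min(1,\rho R)^{\frac12-\frac1q}\les\varepsilon_0\rho^\delta.
\]
This proves the claim.

By \eqref{contraction}, for small $\varepsilon_0$ the map $\psi\mapsto S(t)\psi_0+i\cN(\psi,\psi,\psi)$ is a contraction on a ball of radius $O(\varepsilon_0)$ in $X$. This gives existence, uniqueness in the ball and Lipschitz dependence. If $\psi_0\in H^s$, the second estimate in \eqref{contraction} bounds the Picard iterates in $Y^0\cap Y^s$, so $\psi\in Y^0\cap Y^s$ by Fatou's lemma. The series $\sum_\lam S(-t)P_\lam\psi(t)$ therefore converges in $H^s$ uniformly in $t$. Each term is continuous and has limits at $\pm\infty$. Hence $\psi\in C(\R;H^s)$ and $\psi$ scatters. For $m=0$ and $\psi_0\in\dot H^\sigma$ the same reasoning applies with $Y^\sigma$. \qed

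\section{Proof of Proposition \ref{trilinear}}\label{proofprop}

We may assume that $\psi_j$ has a fixed sign $\pm_j$. We have $\sum\lam^{2\sigma}b_\lam^2\les1$, and we write $\tilde b_\lam=\sum_{N\sim\lam}b_N$. Since $\widehat V$ is a multiple of $|\xi|^{-2\delta}$, a smooth dyadic partition gives $V=\sum_{\mu\in2^{\mathbb Z}}V_\mu$, with $\widehat{V_\mu}$ supported in $\mu/2\le|\xi|\le2\mu$ and $\|V_\mu\|_{L^1}\les\mu^{-2\delta}$. By Lemma \ref{basic}(ii), to bound $\|P_E\cN\|_{V^2}$ it suffices to bound $\sum_\mu|J_\mu|$, where
\[
J_\mu=\iint(V_\mu*\ip{\psi_1}{\beta\psi_2})\ip{\beta\psi_3}{\psi_4}\,dx\,dt
\]
and $\psi_4$ is a $U^2$ atom with compact support in time, sign $\pm_4$ and momenta in $E$. We consider two cases:
\begin{enumerate}
\item[(A)] $E=A_\lam$; here we set $\rho=1$.
\item[(B)] $m=1$ and $E=Q_0\in\cQ_\rho$ is a cell with center $\zeta_0\in A_\lam$.
\end{enumerate}

Put $u(F)=\sum_{j=1}^3\|P_F\psi_j\|_{U^a}$ and $w(F)=\|P_F\psi_4\|_{U^a}$. For $m=1$, fixed $n$ and $\nu\le1$, the $Z$ norm gives
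\begin{equation}\label{morrey}
\Big(\sum_{Q\in\cQ_\nu}u(nQ)^q\Big)^{\frac1q}\les\nu^\delta,\qquad
u(B(\zeta,n\nu))\les\sum_{j=1}^3\|P_{B(\zeta,n\nu)}\psi_j\|_{V^2}\les\nu^\delta.
\end{equation}
In case (A) our aim is \eqref{envelope}. In case (B) we set $B_\nu=B(\zeta_0,16\nu)$, and our aim is
\begin{equation}\label{goalB}
\sum_\mu|J_\mu|\les\Gamma(Q_0)+\rho^{\frac12-\ep}\lam^\ep,\qquad
\Gamma(Q_0):=\sum_{\rho\le\nu\le1}(\rho/\nu)^{\frac12-\ep}u(B_\nu).
\end{equation}

Three observations will be used repeatedly. First,
\begin{equation}\label{CS}
|J_\mu|\les\mu^{-2\delta}\|R_\mu\ip{\psi_1}{\beta\psi_2}\|\,\|R_\mu\ip{\beta\psi_3}{\psi_4}\|.
\end{equation}

Second, put $\tau_j=\pm_jh(\xi_j)$ and suppose that $|\tau_1-\tau_2+\tau_3-\tau_4|\ge5M$ for all momenta $\xi_j$ contributing to $J_\mu$. Then $J_\mu$ vanishes if $\Lambda_{<M}$ is applied to all four functions. Hence $J_\mu$ is a sum of four terms, where in the $j$th term $\Lambda_{\ge M}$ acts on $\psi_j$, $\Lambda_{<M}$ acts on $\psi_i$ for $i<j$, and the other functions are unchanged. We call such an interaction \emph{$M$-nonresonant}.

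Third, in case (B),
\begin{equation}\label{cell}
\|\ip{\beta\psi_3}{\psi_4}\|\les\Gamma(Q_0)+\rho^{\frac12-\ep}\lam^\ep.
\end{equation}
To see this, use \eqref{null} with $T_{\zeta_0}$ and Lemma \ref{rest}. The pieces of $\psi_3$ with momenta in $B_\rho$ and in $B_\nu\setminus B_{\nu/2}$, $\rho<\nu\le1$, contribute $\Gamma(Q_0)$, because $k(B_\nu\setminus B_{\nu/2},Q_0)\les\rho/\nu$. Outside $B_1$, consider the piece with momenta in $A_N\cap\{\dd(\cdot,\zeta_0)\sim\ell\}$, where $\ell$ is dyadic and $1\les\ell\les(N\lam)^{1/2}$ by \eqref{geom}. It contributes $\ell(\rho/\ell^2)^{1/2-\ep}b_N$. These terms add up to at most a constant times $\rho^{1/2-\ep}\sum_N(N\lam)^\ep b_N\les\rho^{1/2-\ep}\lam^\ep$.

\subsection{High-frequency parts}\label{highpart}
Here we sum over $\mu\in\mathbb D$, which for $m=0$ is the whole sum. We begin with case (A). Localize $\psi_j$ to $A_{\lam_j}$, with $\lam_4=\lam$. In each of the triples $(\mu,\lam_1,\lam_2)$ and $(\mu,\lam_3,\lam)$ the two largest entries are comparable. Let $n_{12}$ and $n_{34}$ be the smallest entries, and let $N=\max(\lam_1,\lam_2)\gtrsim\mu$. We claim that the localized integral is bounded by a constant times
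\begin{equation}\label{dyadic}
\mu^{-2\delta}(n_{12}n_{34})^{\frac12-\ep}N^{2\ep}\,b_{\lam_1}b_{\lam_2}b_{\lam_3}.
\end{equation}
We omit the factors $b_{\lam_j}$ in the verification. By Proposition \ref{high}, the two norms in \eqref{CS} are bounded by $n_{12}^{1/2-\ep}N^\ep$ and $n_{34}^{1/2-\ep}\max(\lam_3,\lam)^\ep$. This proves the claim unless $\lam_3\sim\lam\gg N$, in which case $n_{34}=\mu$. If then $\pm_3=\pm_4$, we use Proposition \ref{high}(ii). If $\pm_3\ne\pm_4$, the interaction is $M$-nonresonant with $M\sim\lam$, and we use Lemma \ref{mod}. When $\Lambda_{\ge M}$ acts on $\psi_3$ or $\psi_4$, the second norm is $O(\mu\lam^{-1/2})=O(\mu^{1/2})$. When it acts on $\psi_1$ or $\psi_2$, the product of the two norms is bounded by $n_{12}\lam^{-1/2}\mu^{1/2-\ep}\lam^\ep\les(n_{12}\mu)^{1/2}$. This proves the claim.

Define
\[
g_\mu=\mu^{2\sigma}\sum_{\lam_1,\lam_2}(n_{12}/\mu)^{\frac12-\ep}(N/\mu)^{2\ep}b_{\lam_1}b_{\lam_2},
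\]
the sum being over the admissible pairs. With $e_\lam=\lam^\sigma b_\lam$, which is bounded in $\ell^2$,
\[
g_\mu\les\sum_{n\le N\sim\mu}(n/\mu)^{\delta-\ep}e_ne_N+\sum_{n\sim N\gtrsim\mu}(\mu/N)^{2\sigma-2\ep}e_ne_N.
\]
Consequently
\begin{equation}\label{gmu}
\sum_\mu g_\mu\les1,\qquad\mu^{-\sigma}g_\mu\les\sum_{N\gtrsim\mu}(\mu/N)^{\sigma-2\ep}b_N.
\end{equation}
The sum of \eqref{dyadic} equals $\sum_{\mu,\lam_3}g_\mu(n_{34}/\mu)^{1/2-\ep}b_{\lam_3}$. The regions $\lam_3\sim\lam$, $\lam_3\sim\mu\gg\lam$ and $\lam_3\ll\mu\sim\lam$ contribute, up to constants,
\[
\tilde b_\lam,\qquad\sum_{\lam_3\gg\lam}(\lam/\lam_3)^{\frac12-\ep}b_{\lam_3},\qquad\sum_{\mu\sim\lam}\mu^{-\sigma}g_\mu,
\]
respectively. In the last region we used $b_{\lam_3}\les\lam_3^{-\sigma}$ and $\ep<\delta$. By \eqref{gmu}, all three are bounded by the right side of \eqref{envelope}.

In case (B), Proposition \ref{high} gives $\mu^{-2\delta}$ times the $L^2$ norm of the part of $\ip{\psi_1}{\beta\psi_2}$ at frequency $\sim\mu$ the bound $\mu^{-1/2}g_\mu$. Thus $\sum_{\mu\ge1}\|V_\mu*\ip{\psi_1}{\beta\psi_2}\|\les1$, and \eqref{cell} gives the bound in \eqref{goalB}.

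For the rest of this section $m=1$ and $\mu\le\frac12$.

\subsection{Low-frequency parts with opposite signs}\label{opposite}
Suppose that $\pm_1\ne\pm_2$ or $\pm_3\ne\pm_4$, and let $r=\min(\mu,\rho)$. Only the momenta of $\psi_3$ within Euclidean distance $2\mu$ of $E\cup(-E)$ contribute. Let $z$ be the $V^2$ norm of this part of $\psi_3$. Then $z\les\tilde b_\lam$ in case (A). In case (B), $z\les(\mu+\rho)^\delta$ by \eqref{geom} and \eqref{morrey}. We claim that
\begin{equation}\label{nonres}
|J_\mu|\les\mu^{\frac12-2\delta-\ep}r^{\frac12-\ep}z+1_{\{\pm_3=\pm_4\}}\,\mu^{2\sigma}\|R_1\ip{\beta\psi_3}{\psi_4}\|.
\end{equation}
Localize to $\lam_1\sim\lam_2\sim N$. Since $\sum_NN^{2\ep}\tilde b_N^2\les1$, we can afford a factor $N^{2\ep}$. We estimate the product of the two norms in \eqref{CS} by Proposition \ref{high}(ii), (iii) and Lemma \ref{mod}, omitting the factor $\tilde b_N^2$.

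If both pairs have opposite signs and $\lam\les N$, the product is $O((\mu r)^{1/2-\ep}N^{2\ep}z)$.

In the remaining cases with $\pm_3\ne\pm_4$, we have $|\tau_3-\tau_4|=h(\xi_3)+h(\xi_4)\ge2$, while $|\tau_1-\tau_2|\le2\mu\le1$ or $|\tau_1-\tau_2|\les N\ll\lam$. So the interaction is $M$-nonresonant with $M\sim\lam$. According as the high modulation falls on the first or the second pair, the product is bounded by
\[
\mu\lam^{-\frac12}\cdot r^{\frac12-\ep}\lam^\ep z\qquad\text{or}\qquad N^\ep\cdot(\mu r)^{\frac12}z.
\]

Finally, if $\pm_1\ne\pm_2$ and $\pm_3=\pm_4$, the interaction is $\frac15$-nonresonant, and the two bounds are $\mu\|R_1\ip{\beta\psi_3}{\psi_4}\|$ and $N^\ep(\mu r)^{1/2}z$. This proves \eqref{nonres}.

In case (A), \eqref{nonres} and Proposition \ref{high}(ii) give $|J_\mu|\les\mu^{2\sigma-2\ep}\tilde b_\lam$, which is summable. In case (B) the first term of \eqref{nonres} sums to
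\[
\sum_{\mu\le\rho}\mu^{2\sigma-2\ep}\rho^\delta+\sum_{\rho<\mu<1}\mu^{\sigma-\ep}\rho^{\frac12-\ep}\les\rho^{\frac12-\ep},
\]
and the second is controlled by \eqref{cell}.

\subsection{Low-frequency parts with equal signs}\label{equal}
Now let $\pm_1=\pm_2$ and $\pm_3=\pm_4$. By \eqref{geom}, the interacting momenta satisfy $\dist(\xi_1,\xi_2)\le2\mu$ and $\dist(\xi_3,\xi_4)\le2\mu$. If $\psi_1$ is localized to $Q\in\cQ_\mu$, we may therefore localize $\psi_2$ to $3Q$, and likewise for $\psi_4$ and $\psi_3$. Put
\[
k_\mu(\zeta,\zeta')=\frac{\mu}{(\mu+\dd(\zeta,\zeta'))(1+\dd(\zeta,\zeta'))},\qquad
W_\mu(\zeta)=\mu^{-2\delta}\sum_{Q\in\cQ_\mu}k_\mu(\zeta_Q,\zeta)^{1-2\ep}u(3Q)^2.
\]
Then $k(B(\zeta,3\mu),B(\zeta',3\mu))\les k_\mu(\zeta,\zeta')$.

Write $W_\mu=\sum_{\mu\le\nu\le1}W_{\mu,\nu}+W_{\mu,\infty}$. Here $W_{\mu,\infty}$ collects the cells with $\dist(\zeta_Q,\zeta)>1$, and $W_{\mu,\nu}$ those with $\nu/2<\max(\mu,\dist(\zeta_Q,\zeta))\le\nu$. There are $O((\nu/\mu)^2)$ cells of the latter kind, so Lemma \ref{basic}(i) and \eqref{morrey} give
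\begin{equation}\label{near}
W_{\mu,\nu}(\zeta)\les(\mu/\nu)^{2\sigma-3\ep}\nu^{-2\delta}u(B(\zeta,4\nu))^2\les(\mu/\nu)^{2\sigma-3\ep}.
\end{equation}
For the far cells, \eqref{geom} gives $k_\mu^{1-2\ep}\les\mu^{1-2\ep}(h(\zeta_Q)/h(\zeta))^\ep$. Grouping them by $\zeta_Q\in A_N$, we find
\begin{equation}\label{far}
W_{\mu,\infty}(\zeta)\les\mu^{2\sigma-2\ep}h(\zeta)^{-\ep}\sum_NN^\ep(N/\mu)^\ep\tilde b_N^2\les\mu^{2\sigma-3\ep}h(\zeta)^{-\ep}.
\end{equation}
In particular $W_\mu\les1$.

\subsubsection{The case $\mu\le\rho$}
Let $E^*$ be the set of points within hyperbolic distance $10\rho$ of $E$, and let $u_*=u(E^*)$. We show that
\begin{equation}\label{smallmu}
\sum_{\mu\le\min(\rho,1/2)}|J_\mu|\les u_*.
\end{equation}
This is enough, since $u_*\les\tilde b_\lam$ in case (A) and $u_*\le u(B_\rho)\le\Gamma(Q_0)$ in case (B). Corollary \ref{quad}, with the splitting $\{1,3\}\cup\{2,4\}$, gives
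\[
|J_\mu|\les\sum_{Q'\in\cQ_\mu,\ Q'\cap E\ne\emptyset}W_\mu(\zeta_{Q'})\,u(3Q')\,w(Q').
\]
We sum over $Q'$ by Cauchy--Schwarz and Lemma \ref{basic}(i). At most $O((\lam/\mu)^2)$ cells meet $E$, so by \eqref{far} the part $W_{\mu,\infty}$ contributes $\mu^{2\sigma-4\ep}u_*$. The parts with $\rho<\nu\le1$ occur only in case (B), where $O((\rho/\mu)^2)$ cells meet $E$. By \eqref{near} they contribute $(\mu/\nu)^{2\sigma-3\ep}(\rho/\mu)^\ep u_*$. Both contributions sum to $O(u_*)$.

For $\mu\le\nu\le\rho$, group the $Q'$ according to the cell $Q\in\cQ_\nu$ containing $\zeta_{Q'}$. By the first inequality in \eqref{near}, $W_{\mu,\nu}$ contributes
\[
(\mu/\nu)^{2\sigma-4\ep}\,\Sigma_\nu,\qquad\Sigma_\nu:=\nu^{-2\delta}\sum_{Q\in\cQ_\nu,\ 5Q\cap E\ne\emptyset}u(5Q)^3w(5Q).
\]
All these balls $5Q$ lie in $E^*$. By Lemma \ref{basic}(i) and \eqref{morrey},
\[
\|w(5Q)\|_{\ell^a}\les1,\qquad\|u(5Q)\|_{\ell^a}\les u_*,\qquad\|u(5Q)\|_{\ell^q}\les\min(u_*,\nu^\delta).
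\]
By \eqref{a} and $q>6$ there is $\theta\in(0,1)$ with $\frac{1+\theta}a+\frac{3-\theta}q=1$. We may assume $u_*>0$, and H\"older's inequality yields
\[
\Sigma_\nu\les\nu^{-2\delta}u_*^\theta\min(u_*,\nu^\delta)^{3-\theta}
=u_*\min\big((u_*/\nu^\delta)^2,(\nu^\delta/u_*)^{1-\theta}\big).
\]
The right side is summable over dyadic $\nu$, with sum $O(u_*)$. This proves \eqref{smallmu} and completes the proof of \eqref{envelope}.

\subsubsection{The case $\mu>\rho$}
This occurs only in case (B), and we may localize $\psi_3$ to $B(\zeta_0,3\mu)$. Decompose $\psi_1$ according to $Q\in\cQ_\mu$. If $\dist(\zeta_Q,\zeta_0)>12\mu$, then $k(3Q,Q_0)\les(\rho/\mu)k_\mu(\zeta_Q,\zeta_0)$. By Corollary \ref{quad}, these cells contribute
\[
(\rho/\mu)^{\frac12-\ep}W_\mu(\zeta_0)u(B_\mu)\les(\rho/\mu)^{\frac12-\ep}u(B_\mu).
\]
The sum over $\mu$ is $O(\Gamma(Q_0))$.

For each of the $O(1)$ other cells, the localized $\psi_1,\psi_2,\psi_3$ have momenta in $B_\mu$. Let $J^\nu$ be the integral with $P_{B_\nu}$ applied to these three functions, and write $J^\mu=J^\rho+\sum_{\rho<\nu\le\mu}(J^\nu-J^{\nu/2})$. Each difference is a sum of three integrals in which one of the three functions has momenta in $B_\nu\setminus B_{\nu/2}$ and the other two have momenta in $B_\nu$. In Corollary \ref{quad} we pair that function with $\psi_4$, which gives $k\les\rho/\nu$. For the other pair, and for $J^\rho$, we use $k\le1$. By \eqref{morrey},
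\[
|J^\mu|\les\mu^{-2\delta}\sum_{\rho\le\nu\le\mu}(\rho/\nu)^{\frac12-\ep}u(B_\nu)^3
\les\sum_{\rho\le\nu\le\mu}(\nu/\mu)^{2\delta}(\rho/\nu)^{\frac12-\ep}u(B_\nu).
\]
Again the sum over $\mu$ is $O(\Gamma(Q_0))$. This completes the proof of \eqref{goalB}.

\subsection{Summation over the cells}
By \eqref{envelope} we have $\|P_{Q_0}\cN\|_{V^2}\les\lam^{-\sigma}$. Together with \eqref{goalB} and $\min(x,y)\le x^{1-\sigma}y^\sigma$, this gives
\[
\|P_{Q_0}\cN\|_{V^2}\les\Gamma(Q_0)+\min\big(\rho^{\frac12-\ep}\lam^\ep,\lam^{-\sigma}\big)
\les\Gamma(Q_0)+\rho^\delta(\rho/\lam)^{\sigma^2/2}.
\]
There are $O((\lam/\rho)^2)$ cells with center in $A_\lam$, and $q\sigma^2/2=4$. So the last term is $O(\rho^\delta)$ in $\ell^q(\cQ_\rho)$. A cell $Q\in\cQ_\nu$ contains $O((\nu/\rho)^2)$ centers $\zeta_0$, and $B_\nu\subset17Q$ for each of them. By \eqref{morrey},
\[
\|\Gamma\|_{\ell^q(\cQ_\rho)}\les\sum_{\rho\le\nu\le1}(\rho/\nu)^{\frac12-\ep-\frac2q}\nu^\delta
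=\rho^\delta\sum_{\rho\le\nu\le1}(\rho/\nu)^{\sigma-\ep-\frac2q}\les\rho^\delta.
\]
Hence $\|\cN\|_Z\les1$, and Proposition \ref{trilinear} is proved. \qed

\subsection{Proof of Theorem \ref{unweighted}}
In case (A), Sections \ref{highpart} and \ref{opposite} use only the $Y^\sigma$ norms of the $\psi_j$, and only the support and size of $\widehat{V_\mu}$. For (i), include the whole region $|\xi|\le1$ in $V_1$. Section \ref{highpart} then proves \eqref{envelope}, and we iterate in $Y^\sigma$ as in Section \ref{proofmain}.

For (ii), multiply the nonlinearity by $1_{[-T,T)}(t)$ with $T\ge1$, so that $\psi_4$ may be taken to be supported in $[-T,T]$. For the terms of Section \ref{equal}, we use \eqref{CS} with either Proposition \ref{high}(ii) or Bernstein's inequality:
\[
\sum_{\mu<1}|J_\mu|\les\sum_{\mu<1}\mu^{-2\delta}\min(1,T\mu^2)\,\tilde b_\lam\les T^\delta\tilde b_\lam.
\]
So \eqref{envelope} holds for $\|\psi_j\|_{Y^\sigma}\le1$ with an extra factor $T^\delta$. The iteration in $Y^\sigma$ closes if $T^\delta\|\psi_0\|_{H^\sigma}^2\le\varepsilon_0^2$. \qed

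\section{Failure of scattering: proof of Theorem \ref{soliton}}

Small standing waves are a familiar obstruction to scattering for mass-subcritical Schr\"odinger equations. Solitary waves of other Dirac models have been obtained from the nonrelativistic limit in \cite{CS,BoC}. To avoid any nondegeneracy assumption on the limit equation, we use a max--min reduction in the spirit of \cite{CZN}.

By scaling let $m=1$. The charge conjugation $\psi\mapsto\alpha^1\overline\psi$ maps solutions of \eqref{eq} to solutions with $c$ replaced by $-c$, so we may assume $c>0$. Let $\omega=(1-\kappa^2)^{1/2}$ and $\varphi_\kappa(x)=\kappa^{1+\delta}\Phi(\kappa x)$. Then $e^{-i\omega t}\varphi_\kappa$ solves \eqref{eq} if and only if
\begin{equation}\label{stat}
L_\kappa\Phi=(V*\ip\Phi{\beta\Phi})\beta\Phi,\qquad L_\kappa=\kappa^{-2}(\kappa\alpha\cdot D+\beta-\omega).
\end{equation}
Constants in this section do not depend on $\kappa$.

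\begin{lem}\label{exist}
For small $\kappa$, \eqref{stat} has a solution $\Phi\ne0$ with $\|\Phi\|_{H^{1/2}}\les1$, of the form $(f(r),g(r)e^{i\theta})$ in polar coordinates.
\end{lem}

\begin{proof}
Let $\cE\subset H^{1/2}$ be the subspace of spinors of this form. It is the fixed space of the rotations $\Phi\mapsto\operatorname{diag}(1,e^{-i\theta})\Phi(e^{i\theta}\cdot)$, which commute with $\alpha\cdot D$ and $\beta$. Give $\cE$ the Hilbert norm $\|\Phi\|_\kappa=\||L_\kappa|^{1/2}\Phi\|_{L^2}$, and let $\cE_\pm=\Pi_\pm(\kappa D)\cE$. On $\cE_\pm$ the operator $L_\kappa$ has the symbol $\pm l_\pm$, where
\[
\tfrac12h(\xi)\le l_+=\frac{h(\xi)^2}{h(\kappa\xi)+\omega}\le h(\xi)^2,\qquad
l_-=\frac{h(\kappa\xi)+\omega}{\kappa^2}\ge\frac{h(\xi)}\kappa .
\]
Thus, for $e\in\cE_+$ and $v\in\cE_-$,
\begin{equation}\label{norms}
\|e\|_{H^{1/2}}\les\|e\|_\kappa\le\|e\|_{H^1},\qquad\|v\|_{H^{1/2}}\le\kappa^{\frac12}\|v\|_\kappa.
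\end{equation}

Let $G(\Phi)=\frac14\int(V*\ip\Phi{\beta\Phi})\ip\Phi{\beta\Phi}\,dx\ge0$. By the Hardy--Littlewood--Sobolev inequality, $G$ is a bounded quartic form on $L^p$, $p=8/(4-\gamma)\in(2,4)$. Radial functions in $H^{1/2}(\R^2)$ embed compactly in $L^p$ \cite{Li}. Applying this to $|\Phi|$ to control the tails, and Rellich's theorem on bounded sets, we see that $\cE\subset L^p$ is compact. Hence $G$ is weakly continuous on bounded subsets of $\cE$.

For $e\in\cE_+$ and $v\in\cE_-$ with $\|e\|_\kappa\le2$ and $\|v\|_\kappa\le\frac12$, set
\[
\mathcal G(e,v)=\frac{G(e+v)}{(1-\|v\|_\kappa^2)^2},\qquad\mathcal M(e)=\inf_{\|v\|_\kappa\le1/2}\mathcal G(e,v).
\]
By \eqref{norms},
\begin{equation}\label{approx}
\mathcal G(e,v)=G(e)(1-\|v\|_\kappa^2)^{-2}+O(\kappa^{\frac12})\quad\text{in }C^2,
\end{equation}
and so $G(e)-O(\kappa^{1/2})\le\mathcal M(e)\le G(e)$. As an infimum of weakly continuous functions, $\mathcal M$ is weakly upper semicontinuous. It therefore attains its maximum over the closed unit ball of $\cE_+$ at some point $e$. Fix a radial $f$ with $\|f\|_{H^1}=1$. Then $\Pi_+(\kappa D)(f,0)$ lies in this ball and tends to $(f,0)$ in $H^1$ as $\kappa\to0$. Hence $G(e)\ge\mathcal M(e)>g_0:=\frac12G((f,0))>0$ for small $\kappa$.

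For $e'$ near $e$ we still have $G(e')>g_0$. By \eqref{approx}, $\mathcal G(e',\cdot)$ is uniformly convex and is larger on $\|v\|_\kappa=\frac12$ than at $0$. So it has a unique minimizer, which is interior and, by the implicit function theorem, a $C^1$ function of $e'$. Let $v$ be the minimizer for $e$. Then $\partial_v\mathcal G(e,v)=0$ and $\mathcal M'(e)=\partial_e\mathcal G(e,v)$. By \eqref{approx}, $\mathcal M'(e)e>0$, so $\|e\|_\kappa=1$. Writing $\nabla_\pm$ for the gradients in $\cE_\pm$, we obtain for some real $\tau$
\[
\nabla_+G(e+v)=\tau e,\qquad\nabla_-G(e+v)=-\tau'v,\qquad\tau'=\frac{4G(e+v)}{1-\|v\|_\kappa^2}\ge3g_0.
\]
Euler's identity reads $4G(e+v)=\tau-\tau'\|v\|_\kappa^2$, which forces $\tau=\tau'$. Therefore
\[
G'(e+v)\phi=\tau\operatorname{Re}\ip{L_\kappa(e+v)}{\phi}_{L^2}
\]
for all $\phi\in\cE$. Averaging over rotations extends this to all $\phi\in H^{1/2}$. Hence $\Phi=\tau^{-1/2}(e+v)$ solves \eqref{stat}, and it is bounded in $H^{1/2}$ by \eqref{norms}.
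\end{proof}

\begin{lem}\label{decay}
The solution in Lemma \ref{exist} satisfies $\|\Phi\|_{H^k}\le C_k$ for all $k$, and $\||x|\Phi\|_{L^2}\les1$.
\end{lem}

\begin{proof}
Put $W=V*\ip\Phi{\beta\Phi}$. Then $\Phi=L_\kappa^{-1}(W\beta\Phi)$, and $L_\kappa^{-1}$ has the symbol $(\kappa\alpha\cdot\xi+\beta+\omega)/(1+|\xi|^2)$. This symbol and its gradient are $O(h(\xi)^{-1})$.

Since $H^{1/2}\subset L^4$, we have $\|W\|_{L^{1/\sigma}}\les1$. So multiplication by $W$ maps $H^t$ to $H^{t-2\sigma}$ for $0\le t\le2\sigma$, and $\|\Phi\|_{H^{t+2\delta}}\les\|\Phi\|_{H^t}$ in this range. Finitely many steps give $\|\Phi\|_{H^1}\les1$. The H\"older, Sobolev and Hardy--Littlewood--Sobolev inequalities give
\begin{equation}\label{tri}
\|(V*(f_1f_2))f_3\|_{L^2}\les\|f_i\|_{L^2}\prod_{j\ne i}\|f_j\|_{H^1}\qquad(i=1,2,3).
\end{equation}
By the Leibniz rule, $\|\Phi\|_{H^{k+1}}\le C_k\|\Phi\|_{H^k}^3$ for integers $k\ge1$. This proves the first claim.

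The function $|\Phi|$ is radial and bounded in $H^1$, so $r|\Phi(r)|^2\le2\int_r^\infty|\Phi||\nabla\Phi|\,r'dr'\les1$. If $|y|=r$ and $\theta\in[0,\pi]$ is the angle between $x$ and $y$, then $|x-y|\gtrsim\big||x|-r\big|+|x|\theta$. Integrating first in $\theta$ and using $1<\gamma<2$, we find
\[
|x|\,|W(x)|\les\int_0^\infty\big||x|-r\big|^{1-\gamma}|\Phi(r)|^2\,r\,dr\les\sup_rr|\Phi(r)|^2+\|\Phi\|_{L^2}^2\les1.
\]
Hence $(1+|x|)W\Phi$ is bounded in $L^2$. The bounds for the symbol of $L_\kappa^{-1}$ now give $\|\nabla\widehat\Phi\|_{L^2}\les1$.
\end{proof}

The estimates in Theorem \ref{soliton} follow from Lemma \ref{decay}, because $\|\varphi_\kappa\|_{H^k}\le\kappa^\delta\|\Phi\|_{H^k}$ and $\||x|^b\varphi_\kappa\|_{L^2}=\kappa^{\delta-b}\||x|^b\Phi\|_{L^2}$. Finally, $e^{-i\omega t}S(-t)\varphi_\kappa$ tends weakly to $0$ in $L^2$ as $t\to\pm\infty$, by the Riemann--Lebesgue lemma, while its norm is a nonzero constant. It therefore has no strong limit. \qed

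\end{document}
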